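\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\def\e{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Crossing number bounds for the Conway polynomial]{Crossing number
bounds for the coefficients of the Conway polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stoimenow asked whether the $k$-th coefficient of the Conway polynomial of a
link with $c$ crossings is at most $c^k/(2^kk!)$ in absolute value. By tracing
the states of Jaeger's model in both directions, we prove this inequality up to
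a factor $5/4$ for all links and all $k$. The factor is removed for positive
diagrams, for diagrams of writhe zero, and for $k\ge2c^{2/3}$, but not in
general.
\end{abstract}

\maketitle

\section*{Introduction}

The {\em Conway polynomial} $\nabla(L)=\sum_k\nabla_k(L)z^k$ of an oriented link
$L$ is determined by the relations
\begin{equation}\label{eq:skein}
\nabla(L_+)-\nabla(L_-)=z\nabla(L_0)\ ;\qquad \nabla(\mbox{unknot})=1\,.
\end{equation}
It vanishes on split links. Its coefficient $\nabla_k$ is a Vassiliev invariant
of degree at most $k$. By the Lin--Wang conjecture \cite{LW}, proved in
\cite{BN} for knots and in \cite{St} for links, there is a constant $C_k$ such
that $|\nabla_k(L)|\le C_kc^k$ whenever $L$ has a diagram with $c$ crossings.

Our subject is the value of $C_k$. In Ohtsuki's problem list
\cite[Problem 1.17]{O}, Stoimenow asks whether
\begin{equation}\label{eq:St}
|\nabla_k(L)|\ \le\ \frac{c^k}{2^k\,k!}
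\end{equation}
for all $L$ and $k$ and, more specifically, whether the torus links $T(2,n)$ are
extremal. These links show that no smaller constant is possible. For $k=1$ the
inequality is the obvious bound on the linking number. For knots and $k=2$ it is
a theorem of Polyak and Viro \cite{PV}. For general $k$, the best estimate we
know of comes from the Gauss diagram formula of \cite{CKR}, which writes
$\nabla_k$ as a signed count of $k$-element sets of crossings. It gives
$|\nabla_k|\le\binom ck$, and it misses \eqref{eq:St} by a factor exponential in
$k$.

We prove that every diagram with $c$ crossings and writhe $w$ satisfies
$$
|\nabla_k(L)|\ \le\ \frac{c^k+|w|^k}{2^k\,k!}\qquad\mbox{and}\qquad
|\nabla_k(L)|\ \le\ \frac54\cdot\frac{c^k}{2^k\,k!}\,.
$$
Thus the best constant $C_k$ is determined to within $25\%$ for all $k$ at once.
We obtain \eqref{eq:St} itself if $w=0$ or $k\ge2c^{2/3}$, and we show that
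$T(2,n)$ is extremal among positive diagrams. We also prove that
$\sum_k|\nabla_k(L)|z^k\le\cosh(cz/2)$ for all $z>0$, with no extra factor. This
falls short of a complete answer to Stoimenow's question: for the remaining
diagrams we are not able to replace $5/4$ by $1$.

The starting point is the idea of Chmutov and Polyak \cite{CP}, who read Gauss
diagram formulas off Jaeger's state model \cite{J}. In their description a set
of crossings contributes according to the way each of its crossings is first
approached when the smoothed diagram is traced. We regard this tracing as an
encoding of the set by a binary word. Tracing backwards gives a second encoding,
and each unsmoothed crossing occupies a letter in exactly one of the two words.
This accounts for the factor $2^{-k}$. Planarity then enters through Whitney's
formula for the rotation number \cite{W}.

Section \ref{s:states} recalls the state formula. The two encodings are
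introduced in Section \ref{s:two}. In Section \ref{s:whitney} we bring in
Whitney's formula and treat positive diagrams, and in Section \ref{s:signs} we
count states with given numbers of positive and negative crossings. The main
theorem is in Section \ref{s:result}, and the bound for the sum of the
coefficients is in Section \ref{s:sum}. Section \ref{s:example} spells out the
cases of small $k$.

\section{Ascending states}\label{s:states}

Let $D$ be an oriented link diagram with a base point away from the crossings.
It has $c_+$ positive and $c_-$ negative crossings, so that $c=c_++c_-$ and
$w=c_+-c_-$.

A {\em state} is a set $S$ of crossings. Write $\e(S)$ for the product of their
signs, and $D(S)$ for the result of smoothing all of them in accordance with the
orientation. If $D(S)$ has a single component, we can {\em trace} it once,
starting at the base point. The tracing visits every crossing of $D$ twice,
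arriving once along the overpass of $D$ and once along the underpass.

\begin{defn}
A state $S$ is {\em ascending} if $D(S)$ has one component and the tracing first
arrives at each crossing of $S$ along the underpass.
\end{defn}

The following formula is due to Chmutov, Khoury and Rossi \cite{CKR}. In
\cite[Section 6.2]{CP} it is obtained from the state model, and we recall this
derivation.

\begin{prop}\label{p:formula}
If $D$ is a diagram of $L$, then $\nabla_k(L)=\sum\e(S)$, where $S$ runs over the
ascending states with $|S|=k$.
\end{prop}

\begin{proof}
Walk along the diagram from the base point. On meeting a new crossing along the
overpass, go straight on. On meeting a new crossing of sign $\e$ along the
underpass, use \eqref{eq:skein} to split the computation in two. In one branch
the crossing is switched, with weight $1$, and in the other it is smoothed, with
weight $\e z$. Then continue along the modified diagram.

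When the walk returns to the base point, the component just traversed is
unknotted and lies above everything else. The Conway polynomial of the resulting
link is $1$ if there is no other component, and $0$ otherwise. The branches of
the first kind correspond bijectively to the ascending states.
\end{proof}

Let $S$ be ascending. Its {\em type} is the pair $(k_+,k_-)$ of the numbers of
positive and negative crossings in $S$. Among the positive crossings {\em not}
in $S$, let $u_+$ be first reached along the underpass and $o_+$ along the
overpass. Define $u_-$ and $o_-$ in the same way for negative crossings, and put
$u=u_++u_-$, $o=o_++o_-$. Then
\begin{equation}\label{eq:uo}
u_++o_+=c_+-k_+\ ,\qquad u_-+o_-=c_--k_-\,.
\end{equation}
We denote by $N(k_+,k_-)$ the number of ascending states of type $(k_+,k_-)$. By
Proposition \ref{p:formula},
\begin{equation}\label{eq:signed}
\nabla_k(L)=\sum_{k_++k_-=k}(-1)^{k_-}N(k_+,k_-)\,.
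\end{equation}

\begin{ex}\label{ex:41}
The figure eight knot has a diagram with Gauss word
$$O_1\,U_2\,O_3\,U_4\,O_2\,U_1\,O_4\,U_3\ ,$$
where $O$ and $U$ stand for overpasses and underpasses. The crossings $1,2$ are
positive and $3,4$ are negative. There are two ascending states:
$$\begin{array}{c||c|c|c|c|c}
S&(k_+,k_-)&u_+&o_+&u_-&o_-\\ \hline\hline
\emptyset&(0,0)&1&1&1&1\\ \hline
\{2,3\}&(1,1)&0&1&0&1
\end{array}$$
So $\nabla=1-z^2$.
\end{ex}

\section{Tracing in two directions}\label{s:two}

Let $-D$ be the diagram $D$ with the orientations of all components reversed and
with the same base point. The signs of the crossings and their smoothings are
unchanged.

\begin{lem}\label{l:reverse}
The diagrams $D$ and $-D$ have the same ascending states. Passing from $D$ to
$-D$ interchanges $u_+$ with $o_+$ and $u_-$ with $o_-$.
\end{lem}

\begin{proof}
Suppose that $D(S)$ has one component. The reversed tracing first arrives at a
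crossing along the arc by which the original tracing leaves it for the second
time.

At a smoothed crossing, a visit that arrives along the underpass leaves along
the overpass, and vice versa. So the first visit arrives along the underpass if
and only if the second visit leaves along the underpass. At a crossing which is
not smoothed, the second visit leaves along the underpass if and only if the
first visit is along the overpass.
\end{proof}

From here to the end of Section \ref{s:result} we assume that $c_+\ge1$, and
{\em we place the base point just before the overpass of a positive crossing
$x_0$}. Then $x_0$ belongs to no ascending state, and it is always counted in
$o_+$.

For integers $U$ and $k\ge0$ put $b(U,k)=\binom{U+k}{k}$ if $U\ge0$, and
$b(U,k)=0$ if $U<0$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
b(U,k)\ \le\ \frac1{k!}\Bigl(U+\frac{k+1}2\Bigr)_+^k\ ,
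\end{equation}
where $t_+=\max(t,0)$ for a real number $t$, and $0^0=1$.

\begin{lem}\label{l:codes}
Let $U_+$, $U_-$, $U$ be integers.
\begin{itemize}
\item[(i)] At most $b(U_+,k_+)\,b(U_-,k_-)$ ascending states of type $(k_+,k_-)$
satisfy $u_+\le U_+$ and $u_-\le U_-$. The same bound holds for the states that
satisfy $o_+-1\le U_+$ and $o_-\le U_-$.
\item[(ii)] At most $b(U,k)$ ascending states with $k$ crossings satisfy
$u\le U$, and at most $b(U,k)$ satisfy $o-1\le U$.
\end{itemize}
\end{lem}

\begin{proof}
Trace $D(S)$. Whenever a new positive crossing is reached along the underpass,
write $1$ if it belongs to $S$ and $0$ if it does not. Keep a second word in the
same way for the negative crossings. The two words have $k_\pm$ ones and $u_\pm$
zeros. Append zeros to bring their lengths to $U_\pm+k_\pm$.

The padded words determine $S$. Indeed, they allow us to repeat the tracing: a
new crossing reached along the overpass is not smoothed, and at a new crossing
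reached along the underpass the next letter of the appropriate word says what to
do. There are $b(U_+,k_+)\,b(U_-,k_-)$ possible pairs of padded words, which
proves the first claim.

For the second claim apply the same encoding to $-D$ and use Lemma
\ref{l:reverse}. No letter needs to be written for $x_0$, since it is known in
advance not to lie in $S$. Part (ii) is proved in the same way with one word for
the crossings of both signs.
\end{proof}

Put
$$T(c,k)=b\bigl(\lfloor(c-k-1)/2\rfloor,\,k\bigr)\,.$$

\begin{ex}\label{ex:torus}
Take the standard diagram of $T(2,n)$ as a closed positive $2$-braid, and number
its crossings from the base point. The ascending states are the sets
$i_1<\dots<i_k$ in which $n-k$ is odd and $i_j\equiv j+1\pmod 2$ for all $j$.
Hence for $n-k$ odd
$$\nabla_k(T(2,n))=\binom{(n+k-1)/2}{k}=T(n,k)\,.$$
For fixed $k$ this is asymptotic to $n^k/(2^kk!)$. In general $T(c,k)$ is the
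$k$-th coefficient of $T(2,c)$ or of $T(2,c-1)$, according to the parity of
$c-k$.
\end{ex}

If $k\ge c$, then $T(c,k)=0$. If $k<c$, then $2^kk!\,T(c,k)$ is at most the
product of the numbers $c+i$ for $i=k-1,k-3,\dots,1-k$. Pair $i$ with $-i$ and
use $(k-1)^2+(k-3)^2+\dots=\binom{k+1}3$, where the sum is over the positive
values of $i$. We get
\begin{equation}\label{eq:T}
T(c,k)\ \le\ \frac{c^k}{2^kk!}\,
\exp\Bigl(-\frac1{c^2}\binom{k+1}{3}\Bigr)\,.
\end{equation}

The two encodings already give the right constant up to a factor $2$.

\begin{prop}\label{p:two}
There are at most $2\,T(c,k)$ ascending states with $k$ crossings. In particular
$|\nabla_k(L)|\le2\,T(c,k)$.
\end{prop}

\begin{proof}
By \eqref{eq:uo} we have $u+(o-1)=c-k-1$. So one of $u$ and $o-1$ is at most
$\lfloor(c-k-1)/2\rfloor$, and Lemma \ref{l:codes}(ii) applies.
\end{proof}

\section{Whitney's formula and positive diagrams}\label{s:whitney}

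Let $\Gamma$ be a generic closed oriented plane curve with a base point $p$. At
a double point $x$ put $r_x=1$ if the tangent vectors of the first and the
second visit form a positive frame, and $r_x=-1$ otherwise. Let $\ind(p)$ be the
mean of the winding numbers of $\Gamma$ about the two regions adjacent to $p$.
Whitney's formula \cite{W} states that the rotation number of $\Gamma$ is
$$\rot(\Gamma)=2\ind(p)-\sum_xr_x\,.$$

\begin{lem}\label{l:whitney}
The difference $u_+-u_-$ is the same for all ascending states of a given type.
\end{lem}

\begin{proof}
Apply the formula to the curve underlying $D(S)$. An oriented smoothing changes
neither the total rotation number nor the winding numbers near the base point.
So $\sum_xr_x$ does not depend on $S$.

If $x\notin S$ has sign $\e$, then $r_x=\e$ when $x$ is first reached along the
overpass, and $r_x=-\e$ otherwise. By \eqref{eq:uo},
$$\sum_xr_x=(o_+-u_+)-(o_--u_-)=w-k_++k_--2(u_+-u_-)\,,$$
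and the lemma follows.
\end{proof}

\begin{lem}\label{l:zero}
$N(k,0)\le T(c,k)$.
\end{lem}

\begin{proof}
We may assume that states of type $(k,0)$ exist. Let $\gamma$ be their common
value of $u_+-u_-$. Since $0\le u_-\le c_-$, every one of them satisfies both
inequalities
$$u_+\le\gamma+c_-\ ,\qquad o_+-1=c_+-k-u_+-1\le c_+-k-\gamma-1\,.$$
The right-hand sides are integers independent of the state, and their sum is
$c-k-1$. So one of them is at most $\lfloor(c-k-1)/2\rfloor$. Apply the
corresponding half of Lemma \ref{l:codes}(i) with $U_-=c_-$, noting that
$b(c_-,0)=1$.
\end{proof}

For a positive diagram $\nabla_k=N(k,0)$. This gives the following answer to the
question about torus links.

\begin{cor}\label{c:positive}
If $L$ has a positive diagram with $c$ crossings, then
$0\le\nabla_k(L)\le T(c,k)$. For $k<c$ the upper bound is attained by $T(2,c)$ or
$T(2,c-1)$.
\end{cor}

\begin{rem}
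The nonnegativity of these coefficients is well known. It is due to Van Buskirk
\cite{VB} for positive braids and to Cromwell \cite{Cr} in general.
\end{rem}

\section{States of a given type}\label{s:signs}

When both signs are present, $u_+$ varies from state to state, and both
encodings are needed. By Lemma \ref{l:whitney} the numbers $u_+$ and $u_-$ are
small or large together, so one threshold serves for both words. In the proof
below, most of the work goes into rounding this threshold to an integer without
loss.

\begin{lem}\label{l:type}
For every type,
$$N(k_+,k_-)\ \le\ 2M\ ,\qquad\mbox{where}\quad
M=\frac{(c_+/2)^{k_+}}{k_+!}\cdot\frac{(c_-/2)^{k_-}}{k_-!}\,.$$
\end{lem}

\begin{proof}
We may assume that states of this type exist. Put $n=c_--k_-$, and let $\gamma$
be the common value of $u_+-u_-$. Choose an integer $j$ with $-1\le j\le n$. Let
$N'$ be the number of states with $u_-\le j$, and $N''$ the number with
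$u_-\ge j+1$. Note that $N'=0$ for $j=-1$, and $N''=0$ for $j=n$. By
\eqref{eq:uo} and Lemma \ref{l:codes}(i),
$$N'\le b(j+\gamma,k_+)\,b(j,k_-)\ ,\qquad
N''\le b(c_+-k_+-\gamma-j-2,\,k_+)\,b(n-j-1,\,k_-)\,.$$

For the factors involving $k_-$ we have
$$k_-!\,b(j,k_-)\le\prod_{i=1}^{k_-}(j+i)\ ,\qquad
k_-!\,b(n-j-1,k_-)\le\prod_{i=1}^{k_-}(c_--j-i)\,.$$
For the factors involving $k_+$, put $m_j=j+\gamma+(k_++1)/2$. By
\eqref{eq:amgm} they are at most $(m_j)_+^{k_+}/k_+!$ and
$(c_+-1-m_j)_+^{k_+}/k_+!$ respectively. For any $\theta\in[0,1]$ we have
$m_j\le m_j+\theta$ and $c_+-1-m_j\le c_+-(m_j+\theta)$. So, with
$$y=\frac{2(m_j+\theta)}{c_+}-1\ ,\qquad
y_i=\frac{2(j+i)}{c_-}-1\quad(i=1,\dots,k_-)\ ,$$
we obtain
\begin{equation}\label{eq:products}
N'\le M\,(1+y)_+^{k_+}\prod_i(1+y_i)\ ,\qquad
N''\le M\,(1-y)_+^{k_+}\prod_i(1-y_i)\,.
\end{equation}
All the $y_i$ lie in $[-1,1]$, because $0\le j+i\le c_-$. Put
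$\sigma(j,\theta)=k_+y+\sum_iy_i$. Since $(1+t)_+\le e^t$, the inequalities
\eqref{eq:products} imply $N'\le Me^{\sigma}$ and $N''\le Me^{-\sigma}$.

It remains to choose $j$ and $\theta$. If $\sigma(-1,0)\ge0$, take $j=-1$ and
$\theta=0$; then $N'=0$ and $N''\le M$. If $\sigma(n,1)\le0$, take $j=n$ and
$\theta=1$; then $N''=0$ and $N'\le M$. If $\sigma$ vanishes at some pair
$(j,\theta)$, then $N'+N''\le2M$ for this pair.

Suppose that none of these cases occurs. Since $\sigma$ is continuous in
$\theta$, there is a $j$ with $0\le j\le n$ and
$$\sigma(j-1,1)<0<\sigma(j,0)\,.$$
The value of $y$ is the same at these two pairs. Hence $k_-\ge1$, and the two
lists of the $y_i$ differ in one entry: the first list contains $s=2j/c_--1$,
and the second contains $l=2(j+k_-)/c_--1$ instead. Let $\rho$ be the sum of
$k_+y$ and the $k_--1$ common entries, so that $\rho+s<0<\rho+l$.

If $\rho\le0$, use the pair $(j,0)$. In \eqref{eq:products} keep the factors
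$1\pm l$, and bound all other factors by exponentials. This gives
$$N'+N''\ \le\ M\bigl((1+l)e^{\rho}+(1-l)e^{-\rho}\bigr)\ ,\qquad
-l<\rho\le0\,.$$
The expression in parentheses is a convex function of $\rho$, because
$|l|\le1$. At $\rho=0$ it equals $2$, and at $\rho=-l$ it equals
$(1+l)e^{-l}+(1-l)e^{l}\le2$. So $N'+N''\le2M$.

If $\rho>0$, use the pair $(j-1,1)$. We get
$N'+N''\le M\bigl((1+s)e^\rho+(1-s)e^{-\rho}\bigr)$ with $0<\rho<-s$, and the
same convexity argument applies.
\end{proof}

\section{Bounds for the coefficients}\label{s:result}

The states with even $k_-$ and those with odd $k_-$ enter \eqref{eq:signed} with
opposite signs. Each of the two classes takes up roughly one half of the total
allowed by Lemma \ref{l:type}, and this compensates for the factor $2$ in that
lemma.

\begin{thm}\label{th:main}
Let a link $L$ have a diagram with $c\ge1$ crossings and writhe $w$, and let
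$k\ge1$. Then
$$|\nabla_k(L)|\le\frac{c^k+|w|^k}{2^k\,k!}\qquad\mbox{and}\qquad
|\nabla_k(L)|\le\frac54\cdot\frac{c^k}{2^k\,k!}\,.$$
More precisely, if $w\ge0$, then
\begin{equation}\label{eq:main}
-(c^k-w^k)\ \le\ 2^kk!\,\nabla_k(L)\ \le\
c^k+\min\bigl(w^k,\ c^k+w^k-2c_+^k\bigr)\,.
\end{equation}
\end{thm}

\begin{proof}
Taking the mirror image changes the sign of $w$ and multiplies $\nabla_k$ by
$(-1)^k$. So we may assume that $w\ge0$. Then $c_+\ge1$, and the previous
sections apply.

Let $N^{\rm ev}$ and $N^{\rm odd}$ be the numbers of ascending states with $k$
crossings and with $k_-$ even or odd, respectively. By \eqref{eq:signed},
$$-N^{\rm odd}\le\nabla_k(L)\le N^{\rm ev}\,.$$
Lemma \ref{l:type} and the binomial theorem give
\begin{align*}
2^kk!\,N^{\rm odd}&\le2\sum_{i\ \rm odd}\binom ki c_+^{k-i}c_-^i=c^k-w^k\ ,\\
2^kk!\,N^{\rm ev}&\le2\sum_{i\ \rm even}\binom ki c_+^{k-i}c_-^i=c^k+w^k\,.
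\end{align*}
The term $i=0$ of the second sum contributes $2c_+^k$, and it bounds
$2^kk!\,N(k,0)$. By Lemma \ref{l:zero} and \eqref{eq:T}, we may replace it by
$c^k$. This proves \eqref{eq:main}, and with it the first inequality of the
theorem.

Put $a=(c_+/c)^k$. Since $wc=c_+^2-c_-^2\le c_+^2$, we have $w^k\le a^2c^k$.
Therefore the minimum in \eqref{eq:main} is at most
$$c^k\min\bigl(a^2,\,(1-a)^2\bigr)\ \le\ c^k/4\,.$$
This proves the second inequality.
\end{proof}

\begin{cor}\label{c:cases}
Stoimenow's inequality \eqref{eq:St} holds in each of the following cases:
\begin{itemize}
\item[(i)] the diagram has writhe zero;
\item[(ii)] all crossings of the diagram have the same sign;
\item[(iii)] $w\ge0$ and $\nabla_k(L)\le0$;
\item[(iv)] $k\ge2c^{2/3}$.
\end{itemize}
\end{cor}

\begin{proof}
Cases (i)--(iii) are read off \eqref{eq:main}, after taking the mirror image in
(ii) if necessary. In case (iv) we have $k\ge2$, so
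$\binom{k+1}3\ge k^3/8\ge c^2$. Proposition \ref{p:two} and \eqref{eq:T}, applied
to the diagram or to its mirror image, then give \eqref{eq:St} with an extra
factor $2/e<1$.
\end{proof}

\begin{rem}
By Example \ref{ex:torus} and Theorem \ref{th:main}, the least constant $C_k$
satisfies $1\le2^kk!\,C_k\le5/4$ for every $k\ge1$. To obtain \eqref{eq:St} in
general it would be enough to show that $2^kk!\,N(k,0)\le2c_+^k-w^k$ when
$w\ge0$. We do not know whether this is true.
\end{rem}

\section{The sum of the coefficients}\label{s:sum}

Inequality \eqref{eq:St} would imply that $\sum_k|\nabla_k(L)|z^k\le\cosh(cz/2)$
for every knot $L$ and every $z>0$. This consequence can be proved outright, for
links as well. We compare the formulas for $D$ and for its mirror image, as
Polyak and Viro \cite{PV} did for $k=2$. The comparison uses last exits, a device
familiar from the enumeration of Euler circuits \cite{EB}. In this section the
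base point is arbitrary.

\begin{thm}\label{th:sum}
Let $L$ have a diagram with $c$ crossings, and let $z=e^h-e^{-h}$ with $h>0$.
Then
$$\sum_k|\nabla_k(L)|\,z^k\ \le\ \cosh(ch)\ \le\ \cosh(cz/2)\,.$$
\end{thm}

\begin{proof}
Let $D^*$ be obtained from $D$ by switching all crossings. Put $t=e^{-2h}$ and
$$F(D)=\sum_{S\ \rm ascending}(1-t)^{|S|}\,t^{u(S)}\,.$$
We first show that
\begin{equation}\label{eq:FF}
F(D)+F(D^*)\le1+t^c\,.
\end{equation}

Choose a random set $R$ of crossings, including each crossing independently with
probability $1-t$. Walk along $D$ from the base point. Smooth a new crossing if
it is reached along the underpass and belongs to $R$, and otherwise go straight
through it. Call the walk {\em complete} if it covers the whole diagram before
returning to the base point. The probability of this event is $F(D)$.

The walk first leaves each crossing of $R$ along the overpass. So a complete
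walk leaves it for the second time along the underpass. Suppose that
$R\ne\emptyset$ and the walk is complete. After its last departure from a
crossing of $R$, the walk follows $D$ to the base point without turning. Hence,
if we move backwards along $D$ from the base point, we meet a crossing of $R$,
and the first such meeting is along an underpass.

If the walk on $D^*$ with the same set $R$ is complete, then this meeting is
along an overpass of $D$. So the two walks can both be complete only when
$R=\emptyset$, which has probability $t^c$. This proves \eqref{eq:FF}.

Now let $S$ be an ascending state with $k$ crossings. Since $u+o=c-k$ and
$1-t=ze^{-h}$,
$$z^k=e^{ch}(1-t)^k\,t^{(u+o)/2}\ \le\ e^{ch}(1-t)^k\,\frac{t^u+t^o}2\,.$$
Sum over $S$, and use Proposition \ref{p:formula} and Lemma \ref{l:reverse}:
$$\sum_k|\nabla_k(L)|z^k\le\frac{e^{ch}}2\bigl(F(D)+F(-D)\bigr)\,.$$
The left-hand side is the same for the mirror image, so the inequality also
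holds with $D^*$ in place of $D$. Average the two inequalities, and apply
\eqref{eq:FF} to $D$ and to $-D$. The result is the bound
$e^{ch}(1+t^c)/2=\cosh(ch)$. Finally, $h\le z/2$.
\end{proof}

\begin{rem}
For $z=1$ the number $e^h$ is the golden ratio $\varphi$, so
$\sum_k|\nabla_k(L)|\le(\varphi^c+\varphi^{-c})/2$. For $T(2,c)$ this sum is the
$c$-th Fibonacci number, which is asymptotic to $\varphi^c/\sqrt5$. Thus the
exponential rate $\varphi$ is optimal.
\end{rem}

\section{Low degree examples}\label{s:example}

For $k=1$ we have $c+w-2c_+=0$, and \eqref{eq:main} reduces to the familiar
bound $c/2$ for the linking number.

For $k=2$ and a knot $K$, let $z$ tend to $0$ in Theorem \ref{th:sum}. The terms
of order $z^2$ give $|\nabla_2(K)|\le c^2/8$, which is the inequality of
\cite{PV}. The lower bound in \eqref{eq:main} reads
$$\nabla_2(K)\ge-\frac{c_+c_-}2\,.$$

The cases $k=3$ and $k=4$ are the first in which we do not reach \eqref{eq:St}.
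For a diagram with $w\ge0$, Theorem \ref{th:main} gives
$$-\frac{c^3-w^3}{48}\le\nabla_3\le\frac{c^3+w^3}{48}\ ,\qquad
-\frac{c^4-w^4}{384}\le\nabla_4\le\frac{c^4+w^4}{384}\,.$$

\begin{ex}
Consider diagrams with $21$ crossings and $k=4$. Counting all $4$-element sets
of crossings gives $|\nabla_4|\le\binom{21}4=5985$. Stoimenow's inequality
predicts $|\nabla_4|\le506$, and the torus knot $T(2,21)$ has
$\nabla_4=\binom{12}4=495$.

Theorem \ref{th:main} shows that $|\nabla_4|\le633$ for every such diagram. If
$|w|\le3$, then $(21^4+w^4)/384<507$, and we get the predicted bound $506$. By
Corollary \ref{c:positive}, no positive diagram exceeds $495$.
\end{ex}

\end{document}
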